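# Explicit symplectic integration for arbitrary Hamiltonian systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every sufficiently smooth Hamiltonian system on $\mathbb R^{2d}$ admits explicit symplectic one-step methods of any prescribed order. The one-step map is a smooth symplectic diffeomorphism of the original phase space. It is computed from point values of the Hamiltonian, without solving any equation, in a number of operations that is independent of the step size and polynomial in $d$. The construction starts from the explicit symplectic treatment of magnetic terms by Merk and Lasser. We write a general Hamiltonian, up to a small error, as a sum of Poisson brackets of magnetic terms and exactly solvable terms, and realize the brackets by commutators that act inside the cells of a lattice. The energy is nearly conserved over times $\exp(c\tau^{-\vartheta})$, where $\tau$ is the step size and any $\vartheta<1$ can be prescribed, even for finitely differentiable Hamiltonians. For Hamiltonians polynomial in the momenta, including the geodesic flow of an arbitrary metric, no lattice is needed.

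## 1. Introduction

Hamilton's equations
$$\dot q=\nabla_pH(q,p),\qquad \dot p=-\nabla_qH(q,p),\qquad z=(q,p)\in\mathbb R^{2d},\tag{1.1}$$
govern planetary orbits, particle beams and geodesics in curved spacetimes. For long simulations one prefers one-step methods $z_{n+1}=\Psi_\tau(z_n)$ that are symplectic,
$$D\Psi_\tau(z)^\top\,\Omega\, D\Psi_\tau(z)=\Omega,\qquad \Omega=\begin{pmatrix}0&\mathrm{Id}\\-\mathrm{Id}&0\end{pmatrix}.\tag{1.2}$$
If $H=T(p)+V(q)$, splitting provides such maps by closed formulas. For non-separable $H$, the standard symplectic methods solve a nonlinear system in every step [9], and (1.2) then holds only up to the error of the solver [7].

Explicit symplectic methods are known for several special classes. These include polynomial Hamiltonians [6], certain products that arise as brackets of a kinetic and a potential energy [5], and particular black hole spacetimes [19]. Tao [16] treated charged particles in general electromagnetic fields. Merk and Lasser [13] constructed high-order methods for magnetic Gaussian wave packet dynamics. They isolate the term $A(q)\cdot p$, advance its closed position equation by an explicit Runge–Kutta method, and choose the linear momentum update that makes the step symplectic. Such a term therefore need not be solvable in order to appear in an explicit splitting.

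For general $H$, it has been widely believed that explicit symplectic methods do not exist, see the discussion in [5]. The methods of Pihajoki [14] and Tao [17] are explicit, but symplectic only in a doubled phase space. The symmetric projection of Jayawardana and Ohsawa [10] restores (1.2) and is implicit. The explicit midpoint projection is only pseudosymplectic, as McLachlan [11] has shown. Compositions of shears approximate every Hamiltonian map [2, 18], but these density theorems do not bound the number of factors independently of the accuracy.

Mei, Wu and Jiang [12] state the existence question as an open problem and announce a positive answer. They follow a step in the doubled space by a weighted average of the two copies, which they represent by a symplectic matrix. That matrix necessarily depends on the point, so (1.2) does not follow. Indeed, for $H=qp$, Pihajoki's splitting followed by an average with fixed weights acts as $(q,p)\mapsto(R_1(\tau)q,R_2(\tau)p)$ with nonconstant polynomials $R_1,R_2$. Condition (1.2) reads $R_1R_2=1$ and fails for all but finitely many $\tau$. To our knowledge the question has thus remained open, even for $H=\frac12p^\top g(q)^{-1}p$ with a general metric $g$.

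Here we answer it affirmatively. We use the magnetic step of [13, 16] inside commutators, also with the roles of $q$ and $p$ exchanged. This produces every product $a(q)\,\partial_iv(p)$, and hence every polynomial in the momenta. A general Hamiltonian is sampled on a lattice whose mesh width is a small power of $\tau$, and is expanded in localized products of this kind plus one bump per cell. Each resulting commutator is exactly the identity near the boundary of its cell. Commutators in different cells therefore fit together to a smooth symplectic map, and evaluating that map involves only the cell of the current point.

We prove exact symplecticity, arbitrary order, bounded cost per step and long-time near-conservation of the energy. These are existence results. The constants are large, and we do not claim that the methods compete with implicit ones in practice. Several tools are borrowed. Commutator product formulas and their order raising go back to [4, 5, 20], and decompositions over families of disjoint cubes are common in symplectic topology, see e.g. [3]. The energy analysis combines the discrete averaging of Gelfreich and Vieiro [8] with a modified energy in the spirit of Skeel and Hardy [15].

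### Structure of the paper

Section 2 fixes the meaning of "explicit" and introduces the elementary maps and lattice operators. Section 3 decomposes Hamiltonians into Poisson brackets. Section 4 defines the integrators and states the main results, Theorems 4.3–4.5. All proofs are collected in section 5, and section 6 works out two examples.

## 2. Explicit symplectic maps

We write $|\cdot|$ for the maximum norm and $W_r=\{z\in\mathbb R^{2d}:|z|<r\}$. The Poisson bracket is $\{F,G\}=\nabla_qF\cdot\nabla_pG-\nabla_pF\cdot\nabla_qG$. The vector field and the flow of a Hamiltonian $F$ are $X_F$ and $\varphi^F_t$. For smooth families of maps, $\Gamma_s=\Gamma_s'+O(s^k)$ means that the Taylor coefficients at $s=0$ of degree less than $k$ agree at every point.

**Definition 2.1.** A one-step method is *explicit* if $\Psi_\tau(z)$ is computed by a number of operations that is bounded independently of $\tau$ and $z$. The admissible operations are arithmetic operations, comparisons, rounding to an integer, the exponential function, and evaluation of the given functions at points already computed. The algorithm may use constants that depend on $\tau$, but not on $z$ or $H$.

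This excludes iteration to convergence, as well as the precomputation of a global approximation to $H$. Rounding will serve only to locate a point in a lattice.

We fix an order $\nu\ge1$ and an integer $\kappa\ge1$, and set
$$\alpha=1+\frac1\kappa,\qquad N=5(\kappa+1)\nu,\qquad \eta=\frac1{4(d+1)}.$$

**Assumption 2.2.** The function $H:\mathbb R^{2d}\to\mathbb R$ is of class $C^{N+1}$ on an open set $U$.

There is no growth condition, and the values outside $U$ are arbitrary. Singular Hamiltonians are thus included.

For an open set $O$, the Gevrey class $\mathcal G^\alpha_A(O)$ consists of the smooth functions with $|\partial^{\mathbf n}f|\le A^{|\mathbf n|_1+1}(\mathbf n!)^\alpha$ on $O$ for all multi-indices $\mathbf n$. A family is *uniformly Gevrey* if one constant $A$ serves for all its members. The properties that we need are in Appendix A.

### 2.1. Shears and magnetic steps

If $F$ depends only on $q$ or only on $p$, its flow is the *shear* $\varphi_s^F=\mathrm{id}+sX_F$. We call the Hamiltonians $p_iv(q)$ and $q_iv(p)$ *magnetic*.

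Let $M\ge3$ and fix an explicit Runge–Kutta method of order at least $M-1$. For $G=p_iv(q)$, one step of size $s$ for $\dot q=v(q)e_i$ has the form $q\mapsto q+\psi_s(q)e_i$. We define the *magnetic step*
$$\widetilde\varphi^G_s(q,p)=\Big(q+\psi_s(q)e_i,\ \ p-\frac{p_i}{1+\partial_i\psi_s(q)}\nabla\psi_s(q)\Big).\tag{2.1}$$
The gradient $\nabla\psi_s$ is obtained by differentiating the stages. For $G=q_iv(p)$, we apply the method to $\dot p=-v(p)e_i$ and exchange $q$ and $p$ in (2.1). This is the step of [13, 16] for a vector potential with one component, for which the matrix inversion reduces to a division.

**Lemma 2.3 (Magnetic step).** *Let $v$ be smooth. The map $\widetilde\varphi_s^G$ is symplectic wherever it is defined, and $\widetilde\varphi^G_s=\varphi^G_s+O(s^M)$. It fixes every point at which the argument of $v$ lies outside $\operatorname{supp}v$. It is a diffeomorphism of $\mathbb R^{2d}$ if $|s|\,\|\nabla v\|_\infty$ is below a threshold that depends only on $d$ and the Runge–Kutta method.*

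*Proof.* See section 5.1. ∎

### 2.2. Lattice operators

Let $\zeta(t)=\exp(-t^{-\kappa})$ for $t>0$ and $\zeta(t)=0$ otherwise. Put
$$\sigma(t)=\frac{\zeta(\frac14+t)}{\zeta(\frac14+t)+\zeta(\frac14-t)},\qquad\beta=\sigma',\qquad B(y)=\prod_{i=1}^d\beta(y_i).$$
The function $\sigma$ equals $0$ for $t\le-\frac14$ and $1$ for $t\ge\frac14$. With the offsets $o_k=\frac{k}{d+1}(1,\dots,1)\in\mathbb R^d$, $k=0,\dots,d$, we define
$$\chi(y)=\prod_{i=1}^d\zeta(\tfrac12-\eta-y_i)\,\zeta(\tfrac12-\eta+y_i),\qquad \rho_k(y)=\frac{\chi(y-o_k)}{\sum_{l=0}^d\sum_{j\in\mathbb Z^d}\chi(y-o_l-j)}.$$

For $f\in C^\infty(\mathbb R)$, $j\in\mathbb Z$ and $|t-j|\le\frac12$, let
$$\bar f_j=\int_{j-1/2}^{j+1/2}f,\qquad Ef(t)=\bar f_j\,\beta(t-j),\qquad Rf(t)=\int_{j-1/2}^tf-\bar f_j\,\sigma(t-j).$$
We write $E_i,R_i$ for these operators acting on the $i$th variable, and $\Lambda_i=R_iE_{i-1}\cdots E_1$. On polynomials they are given by closed formulas.

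The set $\Xi=\{\xi\in\mathbb N_0^d:|\xi|_1\le N\}$ is unisolvent for the space $\Pi_N$ of polynomials of total degree at most $N$. Let $\ell_\xi$ be its Lagrange basis, and set
$$v_{k,i,\xi}=\rho_k\,\Lambda_i\ell_\xi,\qquad\omega_\xi=\int_{[-1/2,1/2]^d}\ell_\xi .$$
For $f:\mathbb Z^d\to\mathbb R$, we define $\mathcal Q=\mathcal D+\mathcal E$ by
$$\mathcal Df(y)=\sum_{k,i,\xi}\sum_{j\in\mathbb Z^d}f(j+\xi)\,\partial_iv_{k,i,\xi}(y-j),\qquad \mathcal Ef(y)=\sum_{\xi}\sum_{j\in\mathbb Z^d}f(j+\xi)\,\omega_\xi B(y-j).\tag{2.2}$$

**Lemma 2.4 (Polynomial reproduction).** *The functions $v_{k,i,\xi}$ are well-defined, Gevrey of order $\alpha$, and supported in $\{|y-o_k|\le\frac12-\eta\}$. In particular, $\mathcal Df(y)$ and $\mathcal Ef(y)$ involve only lattice points within distance $N+2$ of $y$. Moreover, $\mathcal Qf=f$ for all $f\in\Pi_N$.*

*Proof.* See section 5.1. ∎

## 3. Continuous-time decompositions

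Everything rests on two kinds of bracket identities. To state the second, write $w=(x,y)\in\mathbb R^{2d}$ for canonical coordinates. For $\mu\in\mathbb R$, let
$$\Theta_\mu=\varphi_\mu^{u_1}\circ\dots\circ\varphi_\mu^{u_{d-1}},\qquad u_i=\sigma(y_i)\,\sigma(x_{i+1}).$$
The arguments of $u_i$ are constant along its flow. Hence $\varphi^{u_i}_\mu=\mathrm{id}+\mu X_{u_i}$, and we call these maps shears as well. For $d=1$ we have $\Theta_\mu=\mathrm{id}$. Let $\hat x$ be the position part of $\Theta_\mu(w)$, and put
$$F^\mu(w)=\sigma(\hat x_1),\qquad\theta_\mu(w)=B(\hat x)B(y).$$

**Theorem 3.1 (Bracket formulas).** *For smooth functions $a,v$ on $\mathbb R^d$,*
$$\begin{aligned}a(q)\,\partial_iv(p)&=\{q_ia(q),\,v(p)\}+\{-a(q),\,q_iv(p)\},\\ a(p)\,\partial_iv(q)&=\{-p_ia(p),\,v(q)\}+\{a(p),\,p_iv(q)\}.\end{aligned}\tag{3.1}$$
*The flow of $F^\mu$ is a composition of $2d-1$ shears, and*
$$\{F^\mu,\sigma(y_d)\}=\mu^{d-1}\theta_\mu.\tag{3.2}$$
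*If $|\mu|\,\|\beta\|_\infty\le\frac18$, then $\theta_\mu$ is supported in $\{|w|\le\frac38\}$.*

*Proof.* See section 5.2. ∎

Formula (3.1) requires no antiderivative of $a$. This is what the magnetic terms provide.

### 3.1. Polynomials in the momenta

Suppose that
$$H(q,p)=\sum_{l=1}^{m}a_l(q)\,\partial_{i_l}v_l(p)\tag{3.3}$$
with smooth functions $a_l,v_l$ on $\mathbb R^d$, given together with their gradients. Every polynomial in $p$ with smooth coefficients has this form. Applying (3.1) to each term gives the following.

**Corollary 3.2.** *A Hamiltonian (3.3) is a sum of $2m$ brackets $\{F,G\}$, in which $F$ generates shears and $G$ either generates shears or is magnetic.*

### 3.2. General Hamiltonians

Let $H$ be any real function on $\mathbb R^{2d}$ and $0<\delta<1$. We work in the variables $w=z/\delta$. For $j\in\mathbb Z^{2d}$, define the samples
$$h(j)=\begin{cases}\delta H(\delta j)&\text{if }|j|\le\delta^{-2}\text{ and }\delta|H(\delta j)|\le1,\\0&\text{otherwise.}\end{cases}$$
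The truncation makes our bounds independent of $H$. For $j,j'\in\mathbb Z^d$, put
$$a_j=\mathcal Q[h(\cdot,j)],\qquad b_j=\mathcal E[h(j,\cdot)],\qquad\bar h_{(j,j')}=\sum_{\xi,\xi'\in\Xi}\omega_\xi\omega_{\xi'}\,h(j+\xi,j'+\xi').$$

A *block* is a partition of $\mathbb R^{2d}$ into cells $\mathcal C_j$, together with a pair of Hamiltonians $(F_j,G_j)$ for each cell. Its Hamiltonian is $\sum_j\{F_j,G_j\}$. The *core* of a cell is the set of points at distance at least $\eta$ from its complement. With $J=[-\frac12,\frac12)$, we use three families of blocks.

**(B1)** For each $v=v_{k,i,\xi}$ we take two blocks. Both have the cells $\mathbb R^d\times(o_k+j+J^d)$, $j\in\mathbb Z^d$, and their pairs are
$$\big(\delta^2x_i\,a_{j+\xi}(x),\ v(y-j)\big)\qquad\text{and}\qquad\big(-a_{j+\xi}(x),\ \delta^2x_i\,v(y-j)\big).$$

**(B2)** For each $v=v_{k,i,\xi}$ we take two more blocks, with cells $(o_k+j+J^d)\times\mathbb R^d$ and pairs
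$$\big(-\delta^2y_i\,b_{j+\xi}(y),\ v(x-j)\big)\qquad\text{and}\qquad\big(b_{j+\xi}(y),\ \delta^2y_i\,v(x-j)\big).$$

**(B3)** Let $\mu=\delta^{1/d}$ and $L=d(N+2)$. For each $l=1,\dots,L$ we take one block, with cells $j+J^{2d}$, $j\in\mathbb Z^{2d}$, and pairs
$$\big(\pi_l\,\bar h_j\,F^{l\mu}(w-j),\ \sigma(y_d-j_{2d})\big),\qquad\pi_l=(-1)^{l-1}\binom Ll\delta^2(l\mu)^{1-d}.$$

There are $4d(d+1)|\Xi|+L$ blocks, whatever the value of $\delta$. Let $K$ be the sum of their Hamiltonians, and set
$$H_\delta(z)=\delta^{-3}K(z/\delta).$$
The brackets in (B1) and (B2) have integral zero. The family (B3) supplies the local mean of $H$.

**Theorem 3.3 (Bracket decomposition).** *There are $\delta_0,A>0$, depending only on $d,\nu,\kappa$, such that the following holds for $\delta\le\delta_0$.*

*(a) The functions $G_j$ in (B1) and (B2), and the brackets $\{F_j,G_j\}$ in all blocks, are supported in the core of $\mathcal C_j$.*

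*(b) The function $K$, all $F_j$ and all non-magnetic $G_j$ belong to $\mathcal G_A^\alpha(\mathbb R^{2d})$.*

*(c) Under Assumption 2.2, for every compact $Z\subset U$ there is $C>0$ such that, for all sufficiently small $\delta$,*
$$|H_\delta-H|+|\nabla H_\delta-\nabla H|\le C\delta^N\quad\text{on }Z.$$

*Proof.* See section 5.2. ∎

## 4. Time-integrators

### 4.1. Commutator compositions

For two Hamiltonians we write
$$[F,G]_s=\varphi^F_{-s}\circ\varphi^G_{-s}\circ\varphi^F_s\circ\varphi^G_s .$$
The inverse of this map is $[G,F]_s$.

**Proposition 4.1 (Order raising).** *We have $[F,G]_s=\mathrm{id}+s^2X_{\{F,G\}}+O(s^3)$. Moreover, let $\Gamma^{[3]}_s=\mathrm{id}+s^2X_K+O(s^3)$ be a smooth family, for some smooth function $K$. For $k\ge3$, define*
$$\Gamma_s^{[k+1]}=\Gamma^{[k]}_{\gamma_ks}\circ\big(\Gamma^{[k]}_{2^{1/k}\gamma_ks}\big)^{-1}\circ\Gamma^{[k]}_{\gamma_ks},\qquad\gamma_k=(2-2^{2/k})^{-1/2}.\tag{4.1}$$
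*Then $\Gamma_s^{[k]}=\varphi^K_{s^2}+O(s^k)$ for all $k\ge3$.*

*Proof.* See section 5.3. ∎

For a Hamiltonian (3.3), let $\Gamma^{[3]}_s$ be the composition of the $2m$ commutators given by Corollary 3.2, and let $M=2\nu+2$. We write $\Gamma_s^{[M]}$ as a composition of flows, expanding all inverses. Only then do we replace each magnetic flow by its magnetic step. Call the result $\widetilde\Gamma_s$.

**Theorem 4.2 (Lattice-free integrator).** *Let $H$ have the form (3.3) and let $Z$ be compact. For sufficiently small $\tau>0$, the method $\Psi_\tau=\widetilde\Gamma_{\sqrt\tau}$ is well-defined near $Z$, explicit and symplectic. It satisfies $|\Psi_\tau-\varphi_\tau^H|\le C\tau^{\nu+1}$ on $Z$.*

*Proof.* See section 5.3. ∎

### 4.2. Symplectic integration on a lattice

To each block we associate the *forward* and the *backward map*
$$w\mapsto[F_j,G_j]_s(w)\qquad\text{and}\qquad w\mapsto[G_j,F_j]_s(w),\qquad w\in\mathcal C_j.\tag{4.2}$$
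The index $j$ is determined by the initial point and kept for all four sub-steps. We shall see that these two maps are mutually inverse for small $s$.

Let $\Gamma_s^{[3]}$ be the composition of the forward maps of all blocks, in any fixed order, and let $M=4(\nu+1)$. We write $\Gamma_s^{[M]}$ as a composition of forward and backward maps, and replace each magnetic flow by its magnetic step. Calling the result $\widetilde\Gamma_s$ again, we define
$$\Psi_\tau(z)=\delta\,\widetilde\Gamma_s(z/\delta),\qquad\delta=\tau^{1/(5\kappa+5)},\qquad s=\tau^{1/(2\alpha)}.\tag{4.3}$$
For $\tau<1$, these choices give
$$s^2=\tau\delta^{-5},\qquad\delta^N=\tau^\nu,\qquad s^M\le\tau^{\nu+1}.\tag{4.4}$$

**Theorem 4.3 (Explicit symplectic integrator).** *There is $\tau_0>0$, depending only on $d,\nu,\kappa$, such that for every function $H$ and all $0<\tau\le\tau_0$ the map (4.3) is a $C^\infty$ symplectic diffeomorphism of $\mathbb R^{2d}$. The method is explicit and uses only values of $H$. The number of operations per step has a bound that is independent of $H$, $\tau$ and $z$, and polynomial in $d$ for fixed $\nu,\kappa$.*

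*Proof.* See section 5.4. ∎

The method (4.3) is not a Runge–Kutta or B-series method, so the classical obstructions for those classes do not apply to it.

### 4.3. Accuracy and long-time energy behavior

**Theorem 4.4 (Order).** *Under Assumption 2.2, let $Z\subset U$ be compact. There is $C>0$ such that, for all sufficiently small $\tau$, the method (4.3) satisfies*
$$|\Psi_\tau(z)-\varphi_\tau^H(z)|\le C\tau^{\nu+1},\qquad z\in Z.$$
*If a solution of (1.1) stays in $U$ for $0\le t\le T$ and $z_0=z(0)$, then $|z_n-z(n\tau)|\le C_T\tau^\nu$ for $n\tau\le T$ and small $\tau$.*

*Proof.* See section 5.4. ∎

Classical exponential estimates for the energy require an analytic Hamiltonian [1, 9]. The method (4.3) sees $H$ only through its samples, and finite smoothness is enough.

**Theorem 4.5 (Energy).** *Under Assumption 2.2, let $Z\subset U$ be compact. There are $c,C>0$ such that, for all sufficiently small $\tau$, every trajectory $z_0,\dots,z_n\in Z$ of (4.3) satisfies*
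$$|H(z_n)-H(z_0)|\le C\tau^\nu\qquad\text{if }\ n\tau\le\exp\big(c\,\tau^{-1/\alpha^2}\big).$$
*For the method of Theorem 4.2 with real analytic $a_l,v_l$, the same bound holds for $n\tau\le\exp(c/\tau)$.*

*Proof.* See section 5.5. ∎

The exponent $1/\alpha^2=\kappa^2/(\kappa+1)^2$ tends to one as $\kappa$ grows.

## 5. Proofs

### 5.1. Proofs for the elementary maps and operators

*Proof of Lemma 2.3.* By symmetry, it suffices to consider $G=p_iv(q)$. With $f=\mathrm{id}+\psi_se_i$, the map (2.1) is the cotangent lift
$$(q,p)\mapsto\big(f(q),\,Df(q)^{-\top}p\big).$$
It preserves $p\cdot dq$ and is therefore symplectic.

The exact flow of $G$ is the lift of the exact flow of $\dot q=v(q)e_i$, because its momentum equation is the adjoint variational equation. The two base maps have the same Taylor coefficients of degree less than $M$ at every $q$. The same then holds for their Jacobians and their lifts.

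If $v(q)=0$, all stages equal $q$. Thus $\psi_s$ and $\nabla\psi_s$ vanish outside $\operatorname{supp}v$. Finally, differentiating the stages gives $\|\nabla\psi_s\|_\infty\le C|s|\,\|\nabla v\|_\infty$ when the right side is small. In that case $\psi_se_i$ is a contraction, so $f$ and its lift are diffeomorphisms. ∎

*Proof of Lemma 2.4.* The $d+1$ sets $\frac12+\frac k{d+1}+\mathbb Z$ have mutual distance at least $4\eta$. Each of the $d$ coordinates of $y$ is within distance $\eta$ of at most one of them. So some $k$ remains for which $\chi(y-o_k-j)>0$ with a suitable $j$. The denominator of $\rho_k$ is therefore positive. It is also periodic, hence bounded below, and
$$\sum_{k,j}\rho_k(y-j)=1.$$

On both sides of $t=j+\frac12$, and close to that point, we have $Ef=0$ and $Rf(t)=\int_{j+1/2}^tf$. Thus $Ef$ and $Rf$ are smooth, and $(Rf)'=f-Ef$. Locally, $\Lambda_i\ell_\xi$ is a polynomial in the coordinates and in translates of $\sigma$ and $\beta$. Lemma A.1 now gives the regularity of $v_{k,i,\xi}$. The support is contained in that of $\rho_k$.

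Let $f\in\Pi_N$. We have $f(j+\cdot)=\sum_\xi f(j+\xi)\ell_\xi$, and $\Lambda_i$ commutes with integer translations. Therefore
$$\sum_\xi f(j+\xi)\,v_{k,i,\xi}(y-j)=\rho_k(y-j)\,\Lambda_if(y).$$
We sum over $k,j$, differentiate, and sum over $i$ to obtain
$$\mathcal Df=\sum_i\partial_i\Lambda_if=\sum_i(1-E_i)E_{i-1}\cdots E_1f=f-E_d\cdots E_1f.$$
Since $\sum_\xi\omega_\xi f(j+\xi)$ is the mean of $f$ over $j+J^d$, we also have $E_d\cdots E_1f=\mathcal Ef$. ∎

### 5.2. Proofs for the decompositions

*Proof of Theorem 3.1.* We compute
$$\{q_ia(q),v(p)\}=a\,\partial_iv+q_i\nabla a\cdot\nabla v,\qquad\{a(q),q_iv(p)\}=q_i\nabla a\cdot\nabla v.$$
This proves the first line of (3.1). Exchanging $q$ and $p$ reverses the sign of the bracket and gives the second.

Since $\Theta_\mu$ is symplectic, the flow of $F^\mu$ is $\Theta_\mu^{-1}\circ\varphi_t^{\sigma(x_1)}\circ\Theta_\mu$. The flow of $u_i$ changes only $x_i$ and $y_{i+1}$. When it acts within $\Theta_\mu$, the coordinate $x_{i+1}$ has already reached its final value, while $y_i$ is still unchanged. Hence
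$$\hat x_d=x_d,\qquad\hat x_i=x_i+\mu\,\beta(y_i)\,\sigma(\hat x_{i+1})\quad(i<d).$$
The chain rule gives
$$\{F^\mu,\sigma(y_d)\}=\beta(y_d)\,\partial_{x_d}F^\mu=\beta(y_d)\,\beta(\hat x_1)\prod_{i=1}^{d-1}\mu\,\beta(y_i)\,\beta(\hat x_{i+1}),$$
which is (3.2). On the support of $\theta_\mu$ we have $|y|,|\hat x|\le\frac14$, and $|x-\hat x|\le|\mu|\,\|\beta\|_\infty$. ∎

*Proof of Theorem 3.3.* Choose $\delta_0$ so small that $L\delta_0^{1/d}\|\beta\|_\infty\le\frac18$. Since $\eta\le\frac18$, part (a) follows from Lemma 2.4 and Theorem 3.1.

For (b), note that $|h|\le1$. Locally, $a_j$ and $b_j$ are combinations of boundedly many translates of fixed Gevrey functions, with bounded coefficients. They vanish outside the cube of radius $\delta^{-2}+N+2$, on which $\delta^2x_i$ and $\delta^2y_i$ are uniformly bounded. The numbers $\bar h_j$ are bounded, and $|\pi_l|\le2^L$ because $\mu^{d-1}\ge\delta$. By Lemma A.1, all $F_j$, all non-magnetic $G_j$ and all brackets $\{F_j,G_j\}$ are uniformly Gevrey. The brackets of one block have disjoint supports, so $K$ is uniformly Gevrey too.

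For (c), subscripts indicate the variable on which an operator acts. By (2.2) and (3.1), the families (B1) and (B2) contribute $\delta^2\mathcal Q_x\mathcal D_yh$ and $\delta^2\mathcal D_x\mathcal E_yh$ to $K$. By (3.2), the family (B3) contributes
$$\delta^2\sum_j\bar h_j\sum_{l=1}^L(-1)^{l-1}\binom Ll\theta_{l\mu}(w-j).$$
The inner sum differs from $\theta_0(w-j)$ by an $L$th finite difference in the parameter, which is $O(\mu^L)=O(\delta^{N+2})$ in $C^1$. Moreover, $\sum_j\bar h_j\theta_0(w-j)=\mathcal E_x\mathcal E_yh$, and
$$\mathcal Q_x\mathcal Q_y=\mathcal Q_x\mathcal D_y+\mathcal D_x\mathcal E_y+\mathcal E_x\mathcal E_y.$$
Consequently,
$$K=\delta^2\mathcal Q_x\mathcal Q_yh+O(\delta^{N+4})\quad\text{in }C^1(\mathbb R^{2d}).\tag{5.1}$$

Let $z\in Z$ and $w=z/\delta$. For small $\delta$, the cube of radius $(N+3)\delta$ around $z$ lies in a fixed compact subset of $U$, and none of its samples is truncated. Let $T$ be the Taylor polynomial of degree $N$ of $\delta H(\delta\,\cdot)$ at $w$. At the lattice points within distance $N+3$ of $w$, we have $h-T=O(\delta^{N+2})$. Lemma 2.4 gives $\mathcal Q_x\mathcal Q_yT=T$. Thus $\mathcal Q_x\mathcal Q_yh-T$ and its gradient are $O(\delta^{N+2})$ at $w$, uniformly for $z\in Z$.

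By (5.1), the function $K-\delta^3H(\delta\,\cdot)$ and its gradient are $O(\delta^{N+4})$ at $w$. Rescaling yields $H_\delta-H=O(\delta^{N+1})$ and $\nabla H_\delta-\nabla H=O(\delta^N)$ at $z$. ∎

### 5.3. Proofs for the commutator compositions

*Proof of Proposition 4.1.* With $D_Ff=\{f,F\}$, the Taylor series of $f\circ\varphi_s^F$ is $e^{sD_F}f$. That of $f\circ[F,G]_s$ is therefore
$$e^{sD_G}e^{sD_F}e^{-sD_G}e^{-sD_F}f=f+s^2(D_GD_F-D_FD_G)f+O(s^3).$$
By the Jacobi identity, $D_GD_F-D_FD_G=D_{\{F,G\}}$. This proves the first claim.

The second claim holds for $k=3$ by hypothesis. If it holds for $k$, there is a vector field $Y$ with
$$\Gamma_s^{[k]}=\varphi^K_{s^2}+s^kY+O(s^{k+1}),\qquad(\Gamma_s^{[k]})^{-1}=\varphi^K_{-s^2}-s^kY+O(s^{k+1}).$$
All factors in (4.1) equal the identity at $s=0$, so their leading errors add. The flow times sum to $(2-2^{2/k})\gamma_k^2s^2=s^2$. The coefficient of $s^kY$ is $2\gamma_k^k-(2^{1/k}\gamma_k)^k=0$. ∎

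*Proof of Theorem 4.2.* The map $\widetilde\Gamma_s$ consists of a fixed number of shears and magnetic steps. For small $s$, they are all defined and symplectic on a bounded neighborhood of $Z$. Corollary 3.2 and Proposition 4.1 give $\Gamma_s^{[M]}=\varphi^H_{s^2}+O(s^M)$. By Lemma 2.3, the replacement of the magnetic flows changes no Taylor coefficient of degree less than $M$. Taylor's formula and $s^M=\tau^{\nu+1}$ finish the proof. ∎

### 5.4. Proofs for the lattice integrator

We first treat $\delta$ and $s$ as independent parameters.

**Proposition 5.1 (Uniform estimates).** *There are $s_0,A>0$, depending only on $d,\nu,\kappa$, with the following property. For all $H$, $\delta\le\delta_0$ and $|s|\le s_0$, the map $\widetilde\Gamma_s$ of section 4.2 is a smooth symplectic diffeomorphism of $\mathbb R^{2d}$. On $W=W_{1/\delta^2}$, it satisfies*
$$\widetilde\Gamma_s=\mathrm{id}+s^2u_s\ \text{ with }\ u_s\in\mathcal G^\alpha_A(W),\qquad\|\widetilde\Gamma_s-\varphi^K_{s^2}\|_{C^1(W)}\le A|s|^M.$$

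*Proof.* The sub-steps use finitely many fixed multiples of $s$. It is therefore enough to impose smallness conditions on a single commutator.

**Step 1: Localization.** By Theorem 3.3(b), for small $s$ the flows of all $F_j$ and all non-magnetic $G_j$ move points by less than $\eta/8$. By Lemma 2.3, all magnetic steps are global diffeomorphisms. The exact magnetic flows are global as well, since they are lifts of compactly supported flows. So each commutator, exact or with magnetic steps, is a symplectic diffeomorphism of $\mathbb R^{2d}$. We claim that it fixes every point $w$ at distance more than $\eta/2$ from the core of its cell.

In (B1) and (B2), both the flow of $G_j$ and its magnetic step fix all points outside the core. The points $w$ and $\varphi_s^{F_j}(w)$ are outside the core. Hence, in either order of the commutator, the two $G_j$ sub-steps have no effect, and the two exact $F_j$ sub-steps cancel. This argument does not require $\widetilde\varphi^G_{-s}$ to be the inverse of $\widetilde\varphi^G_s$.

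In (B3), all flows are exact. The bracket $\{F_j,G_j\}$ vanishes on the cube of radius $\eta/2$ around $w$, so the two vector fields commute there. All compositions of up to four flows with times at most $|s|$ keep $w$ in this cube. The flows therefore commute at $w$, and the claim follows.

**Step 2: Gluing.** Each commutator is a bijection that fixes the complement of its cell pointwise. It thus maps the cell onto itself. It is also the identity near the boundary of the cell. The piecewise defined maps (4.2), with or without magnetic steps, are consequently smooth symplectic diffeomorphisms, and so is $\widetilde\Gamma_s$. With exact flows, the backward map inverts the forward map cell by cell.

**Step 3: Gevrey bounds.** By Theorem 3.3(b) and Lemma A.1, each non-magnetic sub-step differs from the identity by a uniformly Gevrey function of $(s,w)$. For the flows of $F_j$ in (B3), we use their representation by shears.

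For a magnetic step, $\psi_s=\delta^2s\,\Phi(\delta^2s,\cdot-j)$, where $\Phi$ is one of finitely many Gevrey increment functions. The unbounded coordinate in (2.1) thus occurs only as $\delta^2x_i$ or $\delta^2y_i$. So this step also differs from the identity by a uniformly Gevrey function, for small $s$ and $w\in W_{2/\delta^2}$.

Each sub-step moves such points by $O(|s|)$, and the number of sub-steps is fixed. For small $s_0$, points of $W$ therefore remain in $W_{2/\delta^2}$. Locally, a glued map coincides with one commutator or with the identity. Lemma A.1 now shows that $\widetilde\Gamma_s(w)-w$ is uniformly Gevrey in $(s,w)$ for $|s|\le s_0$ and $w\in W$.

**Step 4: Order.** By Proposition 4.1, each exact forward map equals $\mathrm{id}+s^2X+O(s^3)$, where $X$ is the vector field of the Hamiltonian of its block. Hence $\Gamma_s^{[3]}=\mathrm{id}+s^2X_K+O(s^3)$. Proposition 4.1 and Lemma 2.3 give $\widetilde\Gamma_s=\varphi^K_{s^2}+O(s^M)$.

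The derivatives of $\widetilde\Gamma_s-\mathrm{id}$ and $\varphi_{s^2}^K-\mathrm{id}$ with respect to $(s,w)$, up to order $M+1$, are uniformly bounded by Step 3 and Theorem 3.3(b). Taylor's formula in $s$ yields the $C^1$ estimate. It also yields
$$u_s=\int_0^1(1-t)\,(\partial_s^2\widetilde\Gamma)_{ts}\,dt,$$
which is uniformly Gevrey. ∎

*Proof of Theorem 4.3.* Choose $\tau_0$ so that $\delta\le\delta_0$ and $s\le s_0$. Since $D\Psi_\tau(z)=D\widetilde\Gamma_s(z/\delta)$, the first assertion follows from Proposition 5.1.

One step evaluates
$$3^{M-3}\big(4d(d+1)|\Xi|+L\big)$$
maps of the form (4.2), where $|\Xi|\le(d+1)^N$. Each requires locating the cell by rounding, followed by four sub-steps. A sub-step is a shear, a composition of $2d-1$ shears, or a magnetic step with a fixed number of stages.

In (2.2), at most one index $j$ contributes for each $(k,i,\xi)$, and it is again found by rounding. Thus $a_j$, $b_j$ and their gradients are sums of at most $(d^2+d+1)|\Xi|$ terms, and $\bar h_j$ is a sum of $|\Xi|^2$ terms. Each term requires one sample of $H$ and at most second derivatives of $B$ or $v_{k,i,\xi}$. These have closed formulas of polynomial length: $\ell_\xi$ has at most $|\Xi|$ monomials, $\Lambda_i$ maps a monomial to a product of $d$ univariate factors, and the denominator of $\rho_k$ has at most $d+1$ nonzero terms. All operations are admissible in Definition 2.1. ∎

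*Proof of Theorem 4.4.* We have $X_{H_\delta}(z)=\delta^{-4}X_K(z/\delta)$. By (4.4), this gives
$$\varphi_\tau^{H_\delta}(z)=\delta\,\varphi^K_{s^2}(z/\delta).$$
For small $\tau$ we have $Z/\delta\subset W_{1/\delta^2}$. Proposition 5.1 then yields $|\Psi_\tau-\varphi_\tau^{H_\delta}|\le A\delta s^M\le A\tau^{\nu+1}$ on $Z$.

Next, apply Theorem 3.3(c) on a compact neighborhood of $Z$ in $U$. Gronwall's lemma, with the Lipschitz constant of $X_H$, gives
$$|\varphi_\tau^{H_\delta}-\varphi_\tau^H|\le C\tau\delta^N=C\tau^{\nu+1}\quad\text{on }Z.$$

For the global error, let $Z$ be a compact neighborhood of the exact trajectory. As long as $z_n\in Z$, the errors $e_n=|z_n-z(n\tau)|$ satisfy $e_{n+1}\le(1+C\tau)e_n+C\tau^{\nu+1}$. Induction gives the claim. ∎

### 5.5. Proofs for the energy

**Proposition 5.2 (Energy drift).** *Let $\alpha,A\ge1$ and let $M\ge3$ be an integer. There are $c,C,\epsilon_0>0$, depending only on $d,\alpha,A,M$, with the following property. Let $r\ge1$, $0<\epsilon\le\epsilon_0$ and $u,K\in\mathcal G^\alpha_A(W_{r+2})$. Suppose that $\Gamma=\mathrm{id}+\epsilon u$ is symplectic and*
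$$\|\Gamma-\varphi_\epsilon^K\|_{C^1(W_{r+1})}\le A\epsilon^{M/2}.$$
*Then every orbit $w_0,\dots,w_n\in W_r$ of $\Gamma$ satisfies*
$$\epsilon\,|K(w_n)-K(w_0)|\le Cr^2\big(\epsilon^{M/2}+n\exp(-c\,\epsilon^{-1/\alpha})\big).$$

*Proof.* Define
$$\Delta f=f\circ\Gamma-f,\qquad\mathcal M_k=\sum_{i=1}^k\frac{(-1)^{i-1}}i\Delta^{i-1},\qquad\mathcal L_k=\Delta\mathcal M_k .$$
The field $V_k=\mathcal L_k\mathrm{id}$ is the interpolating vector field of [8].

**Step 1: The operator $\mathcal L_k$ is almost a derivation.** We claim that for each $A'\ge A$ there is $C_1$ such that
$$|\Delta^kf(w)|+|\mathcal L_kf(w)-Df(w)V_k(w)|\le(C_1k^\alpha\epsilon)^k\tag{5.2}$$
whenever $w\in W_r$, $f\in\mathcal G^\alpha_{A'}(w+W_1)$, $k\ge1$ and $C_1k^\alpha\epsilon\le1$.

Translate $w$ to the origin, and let $u_k,f_k$ be the Taylor polynomials of degree $k$ there. By Lemma A.1(a), they are bounded by $A_1=4^dA'$ on the complex polydisc of radius $\varrho=k^{1-\alpha}/(2A')$. For complex $t$ with $|t|\le t_0:=\varrho/(kA_1)$, the first $k$ iterates of $0$ under $\mathrm{id}+tu_k$ stay in this polydisc.

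Form the two expressions inside the absolute values in (5.2) with $f_k$ and $\mathrm{id}+tu_k$ in place of $f$ and $\Gamma$. They are polynomials in $t$, bounded by $C2^k$ for $|t|\le t_0$.

Both vanish to order at least $k$ at $t=0$. For the first, each application of the corresponding difference operator $\Delta_t$ gains a factor $t$. For the second, $\mathcal L_k$ agrees modulo $t^{k+1}$ with $\mathcal L=\log(1+\Delta_t)$, and $\mathcal L$ is a derivation of $\mathbb R[w][[t]]$. Indeed, the identity $e^{n\mathcal L}(fg)=(e^{n\mathcal L}f)(e^{n\mathcal L}g)$ holds for all $n\in\mathbb N$. Each of its coefficients in $t$ is polynomial in $n$, so we may differentiate at $n=0$.

For $C_1\ge2A'A_1$ we have $\epsilon\le t_0$. The Schwarz lemma bounds both polynomials at $t=\epsilon$ by $C2^k(\epsilon/t_0)^k\le(C'k^\alpha\epsilon)^k$.

It remains to undo the truncation. The first $k$ iterates of $0$ under $\Gamma$ and under $\mathrm{id}+\epsilon u_k$ lie in the real cube of radius $k\epsilon A_1\le\frac12$. There, the Taylor remainders $u-u_k$ and $f-f_k$ are at most
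$$(2d)^{k+1}A'^{\,k+2}(k+1)^{(\alpha-1)(k+1)}(k\epsilon A_1)^{k+1}\le(C_2k^\alpha\epsilon)^{k+1}.$$
Since $u$ is Lipschitz and $k\epsilon\le1$, the two orbits differ by at most a constant times this bound. So do the values of $f$ and $f_k$ along them. In $\Delta^k$ and $\mathcal L_k$, the absolute values of the coefficients sum to at most $2^{k+1}$. This proves (5.2) for sufficiently large $C_1$.

**Step 2: An almost invariant function.** Let $\lambda=y\cdot dx$. The map $\Gamma$ is symplectic and the cube is convex, so $\Gamma^*\lambda-\lambda=dS$ for a function $S$. With $u=(u^x,u^y)$,
$$dS=\epsilon\,(y\cdot du^x+u^y\cdot dx+\epsilon\,u^y\cdot du^x).$$
Hence (5.2) applies, with one constant $A'$, to $(S-S(w))/r$ and to the components of $\Gamma-\Gamma(w)$ and $\mathrm{id}-w$.

Put $m=\lfloor(eC_1\epsilon)^{-1/\alpha}\rfloor$, which exceeds $M$ if $\epsilon_0$ is small. Define
$$\mathcal I=\lambda(V_m)-\mathcal M_mS.$$
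Let $w,\Gamma w\in W_r$. Using $V_m\circ\Gamma=\mathcal L_m\Gamma$ and (5.2), we obtain
$$\begin{aligned}\mathcal I(\Gamma w)-\mathcal I(w)&=\lambda_{\Gamma w}\big(\mathcal L_m\Gamma(w)\big)-\lambda_w\big(V_m(w)\big)-\mathcal L_mS(w)\\&=(\Gamma^*\lambda-\lambda-dS)_w\big(V_m(w)\big)+O(re^{-m})=O(re^{-m}).\end{aligned}\tag{5.3}$$

**Step 3: Comparison with $K$.** For $M\le k\le m$, we have $(C_1k^\alpha\epsilon)^k\le(C_1k^\alpha\epsilon)^Me^{M-k}$. By (5.2), replacing $m$ by $M$ in $\mathcal I$ therefore changes it by $O(r\epsilon^M)$.

Write $\mathcal L_Mf=\sum_{j=0}^Mc_jf\circ\Gamma^j$. The $c_j$ are the weights of Newton's one-sided differentiation formula,
$$\sum_jc_j\,g(j\epsilon)=\epsilon g'(0)+O\big(\epsilon^{M+1}\|g^{(M+1)}\|_\infty\big).\tag{5.4}$$
Their sum is zero, so $\mathcal M_Mf=\sum_jc_j\sum_{i<j}f\circ\Gamma^i$.

Let $P=\lambda(X_K)-K$ and $S_0=\int_0^\epsilon P\circ\varphi_t^K\,dt$. Cartan's formula gives $dS_0=(\varphi_\epsilon^K)^*\lambda-\lambda$. By hypothesis, $d(S-S_0)=O(r\epsilon^{M/2})$ on $W_{r+1}$. With the normalization $S(0)=S_0(0)$, we get $S-S_0=O(r^2\epsilon^{M/2})$ there.

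On $W_r$, we also have $\Gamma^j=\varphi^K_{j\epsilon}+O(\epsilon^{M/2})$ for $j\le M$. Formula (5.4) now gives $V_M=\epsilon X_K+O(\epsilon^{M/2})$ and
$$\mathcal M_MS=\sum_jc_j\int_0^{j\epsilon}P\circ\varphi_t^K\,dt+O(r^2\epsilon^{M/2})=\epsilon P+O(r^2\epsilon^{M/2}).$$
Thus $\mathcal I=\epsilon K+O(r^2\epsilon^{M/2})$ on $W_r$. Summing (5.3) along the orbit completes the proof. ∎

*Proof of Theorem 4.5.* Choose $r_Z\ge1$ with $Z\subset W_{r_Z}$. Let $r=r_Z/\delta$ and $\epsilon=s^2=\tau^{1/\alpha}$. For small $\tau$, we have $r+2\le\delta^{-2}$. By Proposition 5.1 and Theorem 3.3(b), Proposition 5.2 applies to the orbit $w_n=z_n/\delta$.

Since $\epsilon K(z/\delta)=\tau\delta^{-2}H_\delta(z)$, we obtain
$$|H_\delta(z_n)-H_\delta(z_0)|\le Cr_Z^2\,\tau^{-1}\Big(s^M+n\exp\big(-c\,\tau^{-1/\alpha^2}\big)\Big).$$
By (4.4), this is $O(\tau^\nu)$ for $n\tau\le\exp(\frac c2\tau^{-1/\alpha^2})$. Theorem 3.3(c) allows us to replace $H_\delta$ by $H$ at the cost $O(\delta^N)=O(\tau^\nu)$.

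For the lattice-free method with analytic data, $\widetilde\Gamma_s(z)$ is analytic in $(s,z)$ near $\{0\}\times\overline W_{r_Z+2}$. So is $s^{-2}(\widetilde\Gamma_s-\mathrm{id})$. Taylor's formula gives the required $C^1$ estimate, as in the proof of Theorem 4.2. We apply Proposition 5.2 with $\alpha=1$, $r=r_Z$, $\epsilon=\tau$, $K=H$ and $M=2\nu+2$. ∎

## 6. Examples

The following examples illustrate the formulas. We report no numerical experiments.

### 6.1. Geodesics of an arbitrary metric

Let $H=\frac12\sum_{i,k}g^{ik}(q)p_ip_k$, with a smooth metric of any signature. Then
$$H=\sum_ig^{ii}(q)\,\partial_{p_i}\frac{p_i^3}{6}+\sum_{i<k}g^{ik}(q)\,\partial_{p_i}\frac{p_i^2p_k}{2},$$
which has the form (3.3). The basic map $\Gamma_s^{[3]}$ consists of $d(d+1)$ commutators. The metric enters only through the momentum shears with potentials $g^{ik}(q)$ and $q_ig^{ik}(q)$. All other sub-steps are rational maps that do not depend on it. Every order is thus reached with the inverse metric and its first derivatives alone.

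### 6.2. One cell in the plane

Let $d=1$, and consider the cell $J^2$ of a block (B3). Its pair is $(c\,\sigma(x),\sigma(y))$, where $c$ is computed from nearby samples of $H$. The forward map consists of the four assignments
$$x\leftarrow x+s\beta(y),\qquad y\leftarrow y-sc\,\beta(x),\qquad x\leftarrow x-s\beta(y),\qquad y\leftarrow y+sc\,\beta(x).$$
It approximates the flow of the non-separable Hamiltonian $c\,\beta(x)\beta(y)$ over the time $s^2$. Near a horizontal edge of the cell, the first and third assignments have no effect, and the other two cancel. Near a vertical edge, the roles are exchanged. The coefficient $c$ may therefore jump from cell to cell without harming smoothness or symplecticity.

## 7. Conclusion

Non-separability is no obstruction to explicit symplectic integration. Commutators of shears and magnetic steps give methods of every order for all Hamiltonians polynomial in the momenta. After localization on a lattice, they do so for all sufficiently smooth Hamiltonians, at bounded cost per step and with near-conservation of the energy over stretched-exponential times.

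We have not made the methods time-symmetric or affine equivariant. Only the operation count is shown to be polynomial in $d$. Our step size restriction and error constants deteriorate rapidly with the dimension. Whether variants exist that are efficient in practice remains open.

## Appendix A. Gevrey estimates

The following facts are classical. We include the argument because we need uniform constants.

**Lemma A.1.** *Let $\alpha\ge1$ and let $O\subset\mathbb R^n$ be open.*

*(a) If $f\in\mathcal G^\alpha_A(O)$ and $k\ge1$, then the Taylor polynomial of degree $k$ at any point is bounded by $2^nA$ on the complex polydisc of radius $k^{1-\alpha}/(2A)$ around that point.*

*(b) Uniformly Gevrey families are closed under sums, products, differentiation, and reciprocals of functions bounded uniformly away from zero. If $f$ and $Dg$ are uniformly Gevrey, then so is $f\circ g$.*

*(c) The function $\zeta$ is Gevrey of order $1+1/\kappa$ on $\mathbb R$.*

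*Proof.* For $|\mathbf n|_1\le k$, the Taylor coefficient of index $\mathbf n$ is at most $A(Ak^{\alpha-1})^{|\mathbf n|_1}$. Summing a geometric series gives (a).

There is a converse. Suppose that, at each point and for each $k$, the $k$-jet of a function is that of a holomorphic function bounded by $C$ on a polydisc of radius $ck^{1-\alpha}$. For $|\mathbf n|_1=k$, Cauchy's estimate and $k^k\le(en)^k\,\mathbf n!$ then give a Gevrey bound that depends only on $c,C,n,\alpha$.

In (b), sums and derivatives are immediate from the definition. For products, reciprocals and compositions, apply the operation to the Taylor polynomials of degree $k$. By (a), their first derivatives are bounded on polydiscs of radius $ck^{1-\alpha}$. After reducing $c$ by a factor independent of $k$, the result is holomorphic and bounded on such a polydisc. The converse then applies.

For (c), choose $c>0$ so small that $\operatorname{Re}(t')^{-\kappa}\ge t^{-\kappa}/2$ whenever $t>0$ and $|t'-t|\le ct$. Cauchy's estimate gives
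$$|\zeta^{(k)}(t)|\le k!\,(ct)^{-k}\exp(-t^{-\kappa}/2)\le(2/c)^k\,(k!)^{1+1/\kappa}.\qquad∎$$
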